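\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on hopping conductivity of a film with large dielectric constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a film of thickness $d$ with large dielectric constant $\kappa$,
electrons repel logarithmically up to the distance $\kappa d$.
Known estimates of its hopping conductivity neglect correlations of
site energies. We prove bounds free of this approximation, using
the fact that electron and hole currents in a plane must cross.
In the ground state of a granular film with random offset charges,
the electron and hole resistor networks have conductivity
$\kappa^{-\epsilon_d/T}$, where $\epsilon_d=e^2/\kappa d$, up to
factors bounded in $\kappa$. The upper bound holds at all
temperatures and crosses over to the Efros-Shklovskii law with
coefficient 4. Its exponent is the best that one-electron stability
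allows. Polarons of moderate size leave the power of $\kappa$
unchanged. For arbitrary offsets, the exact many-electron
conductivity is at least of order
$\kappa^{-\epsilon_d/T}/\sqrt{\ln\kappa}$.
\end{abstract}

\maketitle

At low temperatures localized electrons carry current by variable
range hopping (VRH). Efros and Shklovskii (ES) argued that the
Coulomb interaction empties the vicinity of the Fermi level and
leads to the law~\cite{ES,SE}
\begin{equation}
\sigma\propto\exp[-(T_0/T)^{1/2}],\qquad T_0=Ce^2/\kappa a .
\label{ES}
\end{equation}
Here $a$ is the localization length, $\kappa$ is the dielectric
constant and $T$ is measured in energy units. In two dimensions
computations give $C\approx6$~\cite{SE,TE}.

This paper is about a film of thickness $d$ with $\kappa\gg1$,
placed in vacuum. Two electrons at a distance $\rho\gtrsim d$
repel with the Rytova-Keldysh energy~\cite{RK}
\begin{equation}
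V(\rho)=2\epsilon_d\int_0^\infty
\frac{e^{-2z/\kappa d}\,dz}{\sqrt{\rho^2+z^2}},\qquad
\epsilon_d=\frac{e^2}{\kappa d}.
\label{V}
\end{equation}
For $\rho\ll\kappa d$ this is
$2\epsilon_d[\ln(\kappa d/\rho)-\gamma]$, where $\gamma$ is Euler's
constant. For $\rho\gg\kappa d$ it is $e^2/\rho$. What is the
hopping conductivity of such a film?

Larkin and Khmel'nitskii~\cite{LK} predicted that the logarithm
makes the conductivity activated. Shklovskii~\cite{Sh} estimated
the Coulomb gap in the density of states (DOS) for Eq.~(\ref{V})
and then applied Mott's optimization. He obtained
$\sigma\propto\exp(-T_1/T)$ with
\begin{equation}
T_1\simeq\epsilon_d\ln\tau,\qquad
\tau=\frac{\kappa d\,T}{a\,\epsilon_d},
\label{T1}
\end{equation}
for $1\ll\tau\ll\kappa$, and the ``external'' ES law, with
$\kappa=1$ in Eq.~(\ref{ES}), for $\tau\ll1$. He also estimated
that multi-electron effects may double $T_1$. Later simulations
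found an activation energy logarithmic in the screening
length~\cite{Ortuno}, but a DOS below the ES
estimate~\cite{Somoza}.

Two steps of the DOS argument are uncontrolled. The ES stability
criterion keeps a low energy empty site away from a low energy
filled one, but allows sites of one kind to cluster. Moreover, a DOS
does not determine the conductivity when the energies are
correlated~\cite{CS}. The rigorous theory of VRH
networks~\cite{F1} treats independent energies with a prescribed
DOS. Below we keep all correlations and never use the DOS.

We take the film to be one layer of grains on a square lattice with
period $d$~\cite{KSL,ZS}. Grain $i$ has an integer number $n_i$ of
excess electrons and an offset charge $q_i$. The energy is
\begin{equation}
H(n)=\tfrac12(n-q)\cdot V(n-q),
\label{H}
\end{equation}
where $V_{ij}=V(r_{ij})$ for $i\ne j$ and
$V_{ii}=2\Delta=V(d)+c\,\epsilon_d$. The number $c\ge2$ is fixed so
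that the matrix $V$ is positive semidefinite. Any $c$ above an
absolute constant will do~\cite{note}. Thus
\begin{equation}
\begin{split}
\Delta&=\epsilon_d\ln\kappa+O(\epsilon_d),\\
D&\equiv2\Delta-V(\sqrt2d)\le(c+\ln2)\,\epsilon_d .
\end{split}
\label{D}
\end{equation}
We assume $a\le d$ and $\kappa\ge2$. A hop of length $r$ that
changes the energy by $\delta H$ has the rate
$\nu e^{-2r/a}\min(1,e^{-\delta H/T})$. Conductivities are given in
units of $e^2\nu/T$. The letter $A$ denotes absolute constants,
which may differ between formulas.

Adding an electron or a hole to grain $i$ costs
$\epsilon_i^\pm=\Delta\pm u_i$, where $u=V(n-q)$. In a state stable
against one-electron moves,
\begin{equation}
\epsilon_i^\pm\ge0,\qquad \epsilon_i^++\epsilon_j^-\ge V_{ij}.
\label{stab}
\end{equation}
An electron or a hole moving in this state sees the
Miller-Abrahams~\cite{MA} conductances
\begin{equation}
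G_{ij}^\pm=\exp\left[-\frac{2r_{ij}}{a}
-\frac{\max(\epsilon_i^\pm,\epsilon_j^\pm)}{T}\right].
\label{G}
\end{equation}
Let $\sigma^+$ and $\sigma^-$ be the conductivities of these two
infinite networks. We now state four results, going from
one-electron to many-electron transport.

The first result uses only stability. Let the energies
$\epsilon_i^\pm\in[0,\infty]$ obey Eq.~(\ref{stab}), and let their
distribution be translation invariant, ergodic and invariant under
rotation by $90^\circ$. Then at every $T$
\begin{equation}
\sqrt{\sigma^+\sigma^-}\le A\,(\rho_T/d)^6\,e^{-\xi(T)},
\label{R1}
\end{equation}
where
\begin{equation}
\xi(T)=\min_{\rho\ge d}X(\rho),\qquad
X(\rho)=\frac{2\rho}{a}+\frac{V(\rho)}{2T},
\label{xi}
\end{equation}
and $\rho_T$ is the point of the minimum. In the VRH range, where
$\rho_T>d$, that is, for $T\lesssim\epsilon_da/2d$, this gives the
crossover function
\begin{equation}
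\xi=\frac{\epsilon_d}{T}\min_{y>0}
\left[\tau y+\int_0^\infty\frac{e^{-yt}\,dt}{\sqrt{1+t^2}}\right].
\label{cross}
\end{equation}
Its two limits are
\begin{align}
\xi&\simeq(\epsilon_d/T)\ln(2e^{1-\gamma}\tau),&&\tau\gg1,
\label{act}\\
\xi&\simeq(4e^2/aT)^{1/2},&&\tau\ll1 .
\label{ext}
\end{align}
The exponent is optimal under these assumptions. For each $T$ in
the VRH range there is a distribution satisfying them for which
\begin{equation}
\sigma^\pm\ge(d/4\rho_T)\,e^{-\xi(T)-4d/a}.
\label{opt}
\end{equation}
So neither the number $2e^{1-\gamma}\approx3.05$ in Eq.~(\ref{act})
nor the number 4 in Eq.~(\ref{ext}) can be increased.

The second result concerns the exact ground state of Eq.~(\ref{H})
with independent offsets uniform in $[0,1)$. In the infinite film
$\sigma^+=\sigma^-\equiv\sigma$, and at every $T$
\begin{equation}
e^{-2d/a-(\Delta+D/2)/T}\le\sigma\le A\,(\rho_T/d)^6e^{-\xi(T)}.
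\label{R2}
\end{equation}
Thus Eq.~(\ref{T1}) and the external ES law hold as upper bounds on
$\sigma$, with the constants of Eqs.~(\ref{act}) and (\ref{ext}).
Since $\rho_T\le\max(d,a\epsilon_d/2T)$, the two sides of
Eq.~(\ref{R2}) contain the same power of $\kappa$:
\begin{equation}
K_1\,\kappa^{-\epsilon_d/T}\le\sigma\le
K_2\,\kappa^{-\epsilon_d/T}.
\label{power}
\end{equation}
Here $K_1,K_2>0$ depend only on $T/\epsilon_d$, $a/d$ and $c$. The
term $\epsilon_d\ln\kappa$ in the activation energy of these
networks is therefore exact, whatever the shape of the Coulomb gap.

The third result extends this to electronic polarons~\cite{Efros}.
Let a carrier in the same ground state be accompanied by up to
$k\ge1$ electron-hole pairs, with all particles within $R\ge d$ of
its center of charge. Let $\sigma_{k,R}$ be the conductivity of the
network of all such states of one sign, with simultaneous hops
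allowed. For any $0<\eta<1$,
\begin{equation}
\sigma\le\sigma_{k,R}\le A\,(2R/d+1)^{8k}(1+\xi')^6e^{-\xi'},
\label{R3}
\end{equation}
where, with $\rho_0=7(2k+1)R/\sqrt\eta$,
\begin{equation}
\xi'=\min_{t\ge0}\left[\frac ta+(1-\eta)\frac{V(t+\rho_0)}{2T}\right].
\label{xip}
\end{equation}
If $\kappa\to\infty$ at fixed $T/\epsilon_d$ and $a/d$, and
$k\ln(2R/d+1)=o(\ln\kappa)$, then
$\sigma_{k,R}=\kappa^{-\epsilon_d/T+o(1)}$. If instead $T\to0$ at
fixed $\kappa$, $k$ and $R$, the external ES law remains an upper
bound with any $C<2$.

The fourth result involves no network approximation. Let
$\sigma_x^{\rm mb}$ and $\sigma_y^{\rm mb}$ be the dc conductivities
of the full many-electron master equation in grand canonical
equilibrium. For arbitrary offsets and every $T>0$, as the film
size tends to infinity,
\begin{equation}
\liminf\sqrt{\sigma_x^{\rm mb}\sigma_y^{\rm mb}}\ge
\frac{e^{-2d/a-(\Delta+D)/T}}
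{A\sqrt{1+(D^2+\epsilon_d^2\ln\kappa)/T^2}} .
\label{R4}
\end{equation}
This holds even if only nearest neighbor hops are allowed. At large
$\kappa$ the right side is of order
$\kappa^{-\epsilon_d/T}/\sqrt{\ln\kappa}$. Hence multi-electron
effects cannot raise the coefficient of $\ln\kappa$ in $T_1$. In
particular, the doubling allowed for in Ref.~\cite{Sh} does not
occur in this model at large $\kappa$.

Before giving the proofs we compare with two other papers and say
what remains open. Fisher, Tokuyasu and Young~\cite{FTY} argued
that multi-particle hops dominate when the interaction is
logarithmic, and Ref.~\cite{Sh} disputed this. Kaplan, Sverdlov and
Likharev~\cite{KSL} found numerically that the activation energy of
an array lies below the pass in its frozen energy profile.
Equations~(\ref{power}) and (\ref{R4}) show that a correction of
order $\ln\kappa$ can only have this sign. Equation~(\ref{R3})
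shows that dressing a carrier can produce it only if
$k\ln(2R/d+1)$ reaches the order of $\ln\kappa$. We do not bound
$\sigma^{\rm mb}$ from above, so such large clouds are not excluded.
Nor do we prove that the ground state attains the temperature
dependence of the upper bound in Eq.~(\ref{R2}). The ``internal''
ES regime of Ref.~\cite{Sh}, with hops shorter than $d$, is outside
our model.

We turn to the derivation of Eq.~(\ref{R1}) and from now on set
$d=1$. The idea is related to the duality of Keller and
Dykhne~\cite{KD}. Long hops make our networks nonplanar, so they
have no duals, but one can still count crossings of two currents.

Label the bonds as $b=(\mathbf x,\mathbf x+\mathbf r)$, where
$\mathbf r$ takes one value from each pair $\pm\mathbf r\ne0$. The
subscript $\mathbf r$ refers to the bond $(0,\mathbf r)$. For a
function $F$ of the energies, let $F(\mathbf x)$ be its value when
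the origin is moved to $\mathbf x$, and put
$\nabla_{\mathbf r}F=F(\mathbf r)-F(0)$. We use the standard
definition of the conductivity of an infinite network,
\begin{equation}
\sigma=\inf_F\sum_{\mathbf r}
\left\langle G_{\mathbf r}(r_x+\nabla_{\mathbf r}F)^2\right\rangle ,
\label{var}
\end{equation}
where the brackets average over disorder and
$\langle F^2\rangle<\infty$. Its relation to the conductance of
large samples is established in Ref.~\cite{F2}. We write
$\|F\|=\langle F^2\rangle^{1/2}$.

Consider the families
$\sqrt{G^+_{\mathbf r}}\,(r_x+\nabla_{\mathbf r}F)$ with the squared
norm $\sum_{\mathbf r}\|\cdot\|^2$. Let $h_{\mathbf r}$ be the
element of least norm in their closure. The electron current is
$j_{\mathbf r}=\sqrt{G^+_{\mathbf r}}\,h_{\mathbf r}$. Minimality
gives
\begin{equation}
\begin{gathered}
\sum_{\mathbf r}\|h_{\mathbf r}\|^2=\sigma^+,\qquad
\sum_{\mathbf r}\mathbf r\langle j_{\mathbf r}\rangle
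=\sigma^+\hat{\mathbf x},\\
\sum_{\mathbf r}\langle j_{\mathbf r}\nabla_{\mathbf r}F\rangle=0
\quad\text{for all }F .
\end{gathered}
\label{Kirch}
\end{equation}
The mean current has no $y$ component by rotation symmetry. The
last relation says that the current is conserved at every site.
Define $h'$ and $j'$ in the same way for holes, with the field
along $y$.

Displace all hole bonds by a vector $\mathbf s$ such that
$1,s_x,s_y$ are rationally independent. Then no end of a bond of one
network lies on a bond of the other. Let $I_b$ be the hole current
through the straight segment $b$. It is the sum of
${\rm sgn}(\mathbf r\times\mathbf r')\,j'_{b'}$ over the displaced
bonds $b'$ that cross $b$.

The starting points of crossing bonds with a given $\mathbf r'$ are
the lattice points in a shifted parallelogram with sides
$\mathbf r$ and $\mathbf r'$. There are exactly
$|\mathbf r\times\mathbf r'|$ of them. The sum converges because
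$\|j'_{\mathbf r'}\|\le\sqrt{\sigma^-}e^{-r'/a}$, and
\begin{equation}
\langle I_{\mathbf r}\rangle=\sum_{\mathbf r'}
(\mathbf r\times\mathbf r')\langle j'_{\mathbf r'}\rangle
=\sigma^-r_x .
\end{equation}
Now add $I_b$ around a closed polygon. Each $j'_{b'}$ enters with
the difference of the winding numbers of the polygon about the two
ends of $b'$. By conservation of $j'$ the total is zero. Therefore
\begin{equation}
I_b=\sigma^-r_x+\Psi(\mathbf x+\mathbf r)-\Psi(\mathbf x),
\label{I}
\end{equation}
where $\Psi(0)=0$ and the increments of $\Psi$ are stationary with
zero mean.

The function $\Psi$ drops out when paired with $j$, by the usual
argument of homogenization theory~\cite{JKO}. Take
$F_L=-L^{-2}\sum_{\mathbf y}\Psi(\mathbf y)$, summed over an
$L\times L$ box. Then
\begin{equation}
\nabla_{\mathbf r}F_L=\Psi(\mathbf r)-L^{-2}\sum_{\mathbf y}
[\Psi(\mathbf y+\mathbf r)-\Psi(\mathbf y)] .
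\end{equation}
By ergodicity the last term tends to zero in norm. Its norm is
$O(r)$ uniformly in $L$, while $\|j_{\mathbf r}\|$ decays
exponentially. So we may put $F=F_L$ in Eq.~(\ref{Kirch}) and pass to
the limit, which gives
$\sum_{\mathbf r}\langle j_{\mathbf r}\Psi(\mathbf r)\rangle=0$.
With Eq.~(\ref{I}) we get the identity
\begin{equation}
\sigma^+\sigma^-=\sum_{\mathbf r}\langle j_{\mathbf r}I_{\mathbf r}\rangle .
\label{ident}
\end{equation}

Only crossing pairs of bonds contribute to its right side. Suppose
that $G^+_bG^-_{b'}\le w(r+r')^2$ for all such pairs, with a
nonrandom function $w$. Each pair then contributes at most
$w\|h_{\mathbf r}\|\,\|h'_{\mathbf r'}\|\le w\sqrt{\sigma^+\sigma^-}$.
Counting the pairs, we find
\begin{equation}
\sqrt{\sigma^+\sigma^-}\le\sum_{\mathbf r,\mathbf r'}rr'\,w(r+r').
\label{key}
\end{equation}

To apply this we need some properties of $V$. Equation~(\ref{V})
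shows that $\rho V(\rho)$ increases. The substitution $z=\rho t$ in
$V$ and $V'$ shows that $V$ is decreasing and convex and that
$\rho|V'|$ decreases from the value $2\epsilon_d$. Also,
\begin{equation}
\rho|V'|\le V\le e^2/\rho,\qquad |\nabla\nabla V|\le2V/\rho^2 .
\label{prop}
\end{equation}
The last bound is on the operator norm of the Hessian, and it holds
for the integrand at each $z$.

Each of two crossing bonds has an end within half its length of the
crossing point. So there are ends $i\in b$ and $j\in b'$ with
$r_{ij}\le\rho\equiv(r+r')/2+s$. By Eq.~(\ref{stab}),
$\epsilon_i^++\epsilon_j^-\ge V(\rho)$, and hence
\begin{equation}
\sqrt{G_b^+G_{b'}^-}\le\exp[-X(\rho)+2s/a].
\label{pair}
\end{equation}
We have $|V'(\rho_T)|\le4T/a$. Since $\rho|V'|$ decreases,
$X'\ge1/a$ for $\rho\ge2\rho_T$, so that
$X(\rho)\ge\xi+\max(0,\rho-2\rho_T)/a$. Choose $s<a$. As
$a\le1\le\rho_T$, the sum in Eq.~(\ref{key}) is at most
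$A\rho_T^6e^{-\xi}$. This proves Eq.~(\ref{R1}).

For Eq.~(\ref{opt}), let $\rho_T>1$, so that $|V'(\rho_T)|=4T/a$,
and let $P$ be $\rho_T$ rounded up to an integer. Put
$\epsilon^+=V(\rho_T)/2-2\rho_TT/a$ on the sites whose coordinates
are both multiples of $2P$. This energy is nonnegative by
Eq.~(\ref{prop}). Put $\epsilon^-=T\xi$ on the sites with at least
one coordinate equal to an odd multiple of $P$. Make all other
energies infinite and translate the pattern at random. The two sets
are a distance $P$ apart and $\epsilon^++\epsilon^-=V(\rho_T)$, so
Eq.~(\ref{stab}) holds. Hops of length $2P$ give
$\sigma^+\ge e^{-\xi-4/a}$, and hops of unit length give
$\sigma^-\ge e^{-\xi-2/a}/2P$, as required.

Next we consider the ground state. Its disorder average is
symmetric between electrons and holes. This alone is not enough,
because half of the samples might conduct well by electrons and the
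other half by holes. We exclude this by proving ergodicity.

To define the infinite film, take an $M\times M$ torus with $N=M^2$
grains. Multiply $V_{ij}$ by the convergence factor
$e^{-r_{ij}/\sqrt M}$ and sum over periodic images. The factor has
a strictly positive Fourier transform, so the resulting matrix is
positive definite. Its entries tend to $V_{ij}$. By the ground state
of the infinite film we mean any limit point of the distribution of
$u$ as $M\to\infty$. Limit points exist because $|u_i|\le V_{ii}/2$.
They have the symmetries of the lattice and satisfy
\begin{equation}
\epsilon(m)\equiv m\cdot u+\tfrac12m\cdot Vm\ge0
\label{gs}
\end{equation}
for every integer vector $m$ with finite support.

On the torus, the ground state $n$ is the integer point closest to
$q$ in the metric $V$. Thus $n-q$ is uniformly distributed in the
Voronoi cell of the integer lattice, as is familiar from lattice
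quantization~\cite{ZF}. This cell is convex and centrally symmetric.
So the distribution of $u$ is symmetric under $u\to-u$ and
log-concave. Log-concavity survives linear maps and weak
limits~\cite{Borell}. It therefore holds for any finite set of the
$u_i$ in the infinite film.

We use Klartag's theorem (Theorem 1.2 of Ref.~\cite{Klartag},
combined with Cheeger's inequality and a linear change of
variables). It states that a log-concave random vector in dimension
$p\ge2$ obeys
\begin{equation}
{\rm Var}\,\phi\le A\,\Lambda\ln p\,\langle|\nabla\phi|^2\rangle
\label{KLS}
\end{equation}
for every Lipschitz function $\phi$. Here $\Lambda$ is the largest
eigenvalue of the covariance matrix.

To estimate $\Lambda$, let $H_0(q)$ be the ground state energy on
the torus. It is Lipschitz, has period one in each $q_i$, and has
gradient $-u$ almost everywhere. Since $q$ is uniform, integration
along a segment gives
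\begin{equation}
\|H_0(q+g)-H_0(q)\|\le\|g\cdot u\|
\label{shift}
\end{equation}
for any fixed vector $g$. Given a real vector $f$, round each $f_i$
independently at random to a neighboring integer $z_i$ with mean
$f_i$. The variance of $z_i$ is at most $|f_i|$. So the mean of
$\|(f-z)\cdot u\|^2$ over roundings is at most $\Delta^2\sum|f_i|$,
and some fixed $z$ achieves this bound. By periodicity and
Eq.~(\ref{shift}) with $g=f-z$,
\begin{equation}
\|H_0(q+f)-H_0(q)\|\le\Delta\Big(\sum|f_i|\Big)^{1/2}.
\end{equation}
On the other hand, using the old ground state as a trial state for
the offsets $q+f$, we have
\begin{equation}
f\cdot u\le\tfrac12f\cdot Vf+H_0(q)-H_0(q+f).
\end{equation}
This bounds the positive part of $f\cdot u$, and by symmetry the
negative part has the same norm. Replacing $f$ by $tf$ with $t>0$,
we obtain
\begin{equation}
\|f\cdot u\|\le\frac{t}{\sqrt2}f\cdot Vf
+\Delta\Big(\frac2t\sum|f_i|\Big)^{1/2}.
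\label{cov}
\end{equation}
This inequality passes to the limit $M\to\infty$. Let $f$ be
supported in an $L\times L$ box, with $\sum f_i^2=1$. Then
$\sum|f_i|\le L$, and $f\cdot Vf=O(L)$ because $V\le e^2/\rho$. The
choice $t=L^{-1/3}$ gives $\Lambda=O(L^{4/3})$ for the potentials in
the box.

Now take a smooth function of finitely many $u_i$, and let $\phi$ be
the average of its translates over an $L\times L$ box. It depends on
$O(L^2)$ variables and each derivative is $O(L^{-2})$. By
Eq.~(\ref{KLS}), ${\rm Var}\,\phi=O(L^{-2/3}\ln L)\to0$. Such local
functions are dense among square integrable ones, so the
distribution of $u$ is ergodic and Eq.~(\ref{R1}) applies. The
symmetry $u\to-u$ in Eq.~(\ref{var}) gives $\sigma^+=\sigma^-$.
This proves the upper bound in Eq.~(\ref{R2}).

The customary Miller-Abrahams network also has recombination
resistors between an empty level $i$ and a filled level $j$.
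They are not included in $\sigma^\pm$. For the network that includes
them we obtain a bound on the percolation exponent $\xi_c$, defined
as the threshold above which the resistors with $-\ln G\le\zeta$
have nonzero conductivity. A recombination resistor has
$-\ln G=2r_{ij}/a+(\epsilon_i^++\epsilon_j^-)/T>\xi$, so for
$\zeta<\xi$ none of them is retained. By Eq.~(\ref{pair}) with small
$s$, no retained electron and hole bonds cross. Then Eq.~(\ref{key})
holds with $w=0$, and by symmetry both conductivities vanish. Thus
$\xi_c\ge\xi(T)$. In particular, the percolation value of the
external ES coefficient satisfies $C\ge4$.

For the lower bound in Eq.~(\ref{R2}) we keep only nearest neighbor
bonds and use the Keller-Dykhne rotation. Map each bond $b$ to a
perpendicular bond $b^\circ$ by
\begin{equation}
\begin{split}
(\mathbf x,\mathbf x+\hat{\mathbf x})&\mapsto
(\mathbf x,\mathbf x+\hat{\mathbf y}),\\
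(\mathbf x,\mathbf x+\hat{\mathbf y})&\mapsto
(\mathbf x+\hat{\mathbf y}-\hat{\mathbf x},\mathbf x+\hat{\mathbf y}).
\end{split}
\label{dual}
\end{equation}
This is a bijection, and the ends of $b$ are within $\sqrt2$ of the
ends of $b^\circ$. Let $E=r_x+\nabla F$ and $E'=r_y+\nabla F'$ be
trial fields. Set $J_b=E'_{b^\circ}$ on horizontal bonds and
$J_b=-E'_{b^\circ}$ on vertical ones. The divergence of $J$ at a site
is the circulation of $E'$ around a plaquette, which is zero. The
mean of $J$ is $\hat{\mathbf x}$. Summation by parts gives
\begin{equation}
\overline{E_bJ_b}=1,
\label{one}
\end{equation}
where the bar is the sum over bonds per site. This holds in the mean
for stationary fields and exactly on a torus. Furthermore,
\begin{equation}
\frac1{G_b^+G^-_{b^\circ}}=e^{4/a+2\Delta/T}
\max_{j\in b,\;l\in b^\circ}e^{(u_j-u_l)/T}.
\label{GG}
\end{equation}
By Eq.~(\ref{stab}), $u_j-u_l\le D$. The Cauchy-Schwarz inequality
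applied to Eq.~(\ref{one}) yields
$1\le e^{4/a+(2\Delta+D)/T}\,\overline{G^+E^2}\;\overline{G^-E'^2}$.
Minimizing over $F$ and $F'$ completes the proof of Eq.~(\ref{R2}).

Let us now include multi-electron effects, beginning with polarons.
Write $\delta_i$ for one electron on grain $i$. A carrier is an
integer vector
\begin{equation}
m=\pm\Big[\delta_{i_0}+\sum_{\alpha=1}^k
(\delta_{i_\alpha}-\delta_{j_\alpha})\Big]
\end{equation}
whose $2k+1$ sites, not necessarily distinct, lie within $R$ of its
center $\pm\sum m_i\mathbf r_i$. The center is a lattice point. The
energy of the carrier is $\epsilon(m)$ of Eq.~(\ref{gs}). Two
carriers of one sign are joined by the conductance (\ref{G}), with
$r_{ij}$ replaced by the least total length of hops that convert one
into the other. This length is at least the distance between the
centers. We define $\sigma_{k,R}$ by Eq.~(\ref{var}) summed over all
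these transitions. Now $\mathbf r$ is the displacement of the
center, and $F$ may also depend on the shape of the carrier.

Bare carriers are included, so $\sigma_{k,R}\ge\sigma$. For the
upper bound take $F$ independent of the shape. At most
$S=(2R+1)^{4k}$ carriers of one sign share a center. Hence
$\sigma_{k,R}$ is at most $S^2$ times the conductivity of the network
(\ref{G}) in which $\epsilon_i^\pm$ is the least energy of a carrier
centered at $i$.

Take carriers $m$ and $m'$ of opposite signs with centers a distance
$\rho\ge4R$ apart. Equation~(\ref{gs}) for $m+m'$ gives
$\epsilon(m)+\epsilon(m')\ge-m\cdot Vm'$. Expand each of the
$(2k+1)^2$ terms on the right about the centers. The linear terms
cancel by the definition of the center. By Eq.~(\ref{prop}) and
$V(\rho/2)\le2V(\rho)$, the Hessian is at most $16V(\rho)/\rho^2$ at
all distances involved. The displacements are at most $2R$, so
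\begin{equation}
\epsilon(m)+\epsilon(m')\ge
V(\rho)\left[1-\frac{32(2k+1)^2R^2}{\rho^2}\right].
\label{polstab}
\end{equation}

At short distances this gives no information. However,
Eq.~(\ref{key}) is valid for any generic displacement $\mathbf s$,
and we now choose $6\rho_0/7\le s\le\rho_0$. If $b$ crosses the
displaced $b'$, the original bonds contain two points a distance $s$
apart. Their two most distant ends then have
$s\le\rho\le\rho_0+r+r'$. For these ends the bracket in
Eq.~(\ref{polstab}) exceeds $1-\eta$. So we can take
$w(t)=\exp[-\max(\xi',t/a)]$. The sum in Eq.~(\ref{key}) is then at
most $A(1+\xi')^6e^{-\xi'}$. Together with the symmetry $u\to-u$
this proves Eq.~(\ref{R3}).

It remains to prove Eq.~(\ref{R4}). We work on the torus with fixed
offsets. Brackets now denote the average with the Gibbs weight
$\pi(n)\propto e^{-H(n)/T}$. The Green-Kubo conductivity of a master
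equation with detailed balance has the variational form~\cite{Spohn}
\begin{equation}
\sigma_x^{\rm mb}=\frac1N\inf_F\sum W_{nn'}
[x_{nn'}+F(n')-F(n)]^2 .
\label{GK}
\end{equation}
The sum runs over pairs of mutually reverse transitions, $\nu W_{nn'}$
is the equilibrium probability flux and $x_{nn'}$ is the total
electron displacement. Every term is nonnegative, so we may keep only
single hops between nearest neighbors.

Each such hop along $b=(i,j)$ connects $n+\delta_i$ with
$n+\delta_j$ for exactly one $n$. Its weight is
\begin{equation}
e^{-2/a}\min[\pi(n+\delta_i),\pi(n+\delta_j)]=\pi(n)G_b^+(n).
\end{equation}
Here $G^+(n)$ is given by Eq.~(\ref{G}) for the configuration $n$,
which need not be stable. Minimizing separately for each $n$ can only
lower Eq.~(\ref{GK}). Alternatively, each hop connects $n-\delta_i$
with $n-\delta_j$ for exactly one $n$. These two descriptions give
\begin{equation}
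\sigma_x^{\rm mb}\ge\langle\sigma_x^+(n)\rangle,\qquad
\sigma_y^{\rm mb}\ge\langle\sigma_y^-(n)\rangle,
\label{snap}
\end{equation}
where $\sigma^\pm(n)$ refer to the nearest neighbor networks of the
frozen configuration $n$.

Let $E(n)$ and $E'(n)$ be the minimizing fields of these networks.
Put $p_b=G_b^-E_b'^2$, so that $\sum_bp_b=N\sigma_y^-$. Apply the
Cauchy-Schwarz inequality to Eq.~(\ref{one}), this time over both
$b$ and $n$. Using Eq.~(\ref{GG}), we get
\begin{equation}
N\le\langle\sigma_x^+\rangle\,e^{4/a+2\Delta/T}
\sum_{b,j,l}\left\langle p_{b^\circ}e^{(u_j-u_l)/T}\right\rangle ,
\label{CSmb}
\end{equation}
where $j\in b$ and $l\in b^\circ$. At $T>0$ the difference $u_j-u_l$
is unbounded, and it might be large just where the dissipation is
concentrated. We remove it by moving one electron. For
$m=\delta_l-\delta_j$ we have
$\pi(n)e^{(u_j-u_l)/T}=\pi(n+m)e^{(2\Delta-V_{jl})/T}$, and so
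\begin{equation}
\left\langle p_{b^\circ}(n)e^{(u_j-u_l)/T}\right\rangle
\le e^{D/T}\langle p_{b^\circ}(n-m)\rangle .
\label{move}
\end{equation}

This move changes the potentials by $\psi_i=V_{ij}-V_{il}$. Continue
$V(\rho)$ linearly on $[0,1]$ to the value $2\Delta$ at $\rho=0$.
Because $c\ge2$ it remains convex, and therefore $|\psi_i|\le D$.
Since $|V'|\le\epsilon_d\min(2/\rho,\kappa/\rho^2)$, we also have
\begin{equation}
\sum_i\psi_i^2\le Q\equiv A(D^2+\epsilon_d^2\ln\kappa).
\label{Q}
\end{equation}
On the torus $\Delta$, $D$ and $Q$ acquire corrections that vanish as
$M\to\infty$ and do not depend on $q$. Indeed, the gradient of the
convergence factor adds to $\psi$ a term with squared sum
$O(M^{-1}\ln M)$, and the images are exponentially small in
$\sqrt M$.

After the move the hole conductances are $\tilde G=Ge^{\lambda}$,
where $|\lambda_{b'}|\le\max_{i\in b'}|\psi_i|/T\le D/T$. The
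minimizing field becomes $E'+Z$, where $Z$ is a gradient. Current
conservation before and after the move gives
$\sum GE'Z=\sum\tilde G(E'+Z)Z=0$. Hence
$\sum\tilde GZ^2=-\sum(\tilde G-G)E'Z$, and by the Cauchy-Schwarz
inequality
\begin{equation}
\sum\tilde GZ^2\le\sum4p\sinh^2\frac\lambda2
\le e^{D/T}\sum\lambda^2p .
\end{equation}
Using $(E'+Z)^2\le2E'^2+2Z^2$, we conclude that
\begin{equation}
p_{b^\circ}(n-m)\le2e^{D/T}\Big[p_{b^\circ}(n)
+\sum_{b'}\lambda_{b'}^2p_{b'}(n)\Big].
\label{sens}
\end{equation}
The triples $(b,j,l)$ fall into eight classes under translation,
four for each direction of $b$. For fixed $b'$, the sum of
$\lambda_{b'}^2$ over one class is at most $2Q/T^2$. So the sum of
Eq.~(\ref{sens}) over all triples is at most
$8e^{D/T}(1+4Q/T^2)N\sigma_y^-(n)$. Equations~(\ref{CSmb}) and
(\ref{move}) now give
\begin{equation}
\langle\sigma_x^+\rangle\langle\sigma_y^-\rangle\ge
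\frac{e^{-4/a-2(\Delta+D)/T}}{8(1+4Q/T^2)} .
\label{final}
\end{equation}
With Eq.~(\ref{snap}) this proves Eq.~(\ref{R4}).

Finally, the derivation of Eq.~(\ref{final}) used the form of $V$
only through $\Delta$, $D$ and $Q$. It holds for any positive
definite, translation invariant interaction on the torus, if $D$
bounds $|\psi_i|$ and $Q$ bounds $\sum\psi_i^2$ for dipoles of length
up to $\sqrt2$. An example is a junction array with the same hopping
rates in which the logarithm is cut off by the capacitance to the
ground. Whatever its offset charges, the activation energy of
$\sqrt{\sigma_x^{\rm mb}\sigma_y^{\rm mb}}$ is at most $\Delta+D$.
Up to the short range term $D$, this is half the energy of a distant
electron-hole pair in the array without offsets.

\begin{thebibliography}{99}
\bibitem{note} With $d=1$, write
$V=2\epsilon_d\int_0^\infty e^{-2\rho t/\kappa}(1+t^2)^{-1/2}dt$ and
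split the integral at $t=\kappa/2$. The first part is a positive
semidefinite kernel whose value at $\rho=0$ is at most
$V(1)+2\epsilon_d$. The second part has off-diagonal row sums at most
$A\epsilon_d$, so an extra diagonal term $A\epsilon_d$ dominates it.
\end{thebibliography}

\end{document}
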